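\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}{\sc Lemma}[section]
\newtheorem{remark}{\sc Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\title[An elastic solid in a viscous fluid]{A short existence proof for an elastic solid moving in an incompressible viscous fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coutand and Shkoller proved local existence for the Navier-Stokes equations coupled, across a moving interface, to linear elastodynamics. We give a short proof of their theorem. Relaxing the acceleration and adding a Kelvin-Voigt viscosity turns the nonlinear system into an ordinary differential equation in a Banach space, and the incompressibility constraint is kept exactly. One energy identity and one stationary elliptic estimate bound its solutions uniformly. The argument needs less regularity of the data than the original theorem, and gives more regularity of the solution.
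\end{abstract}

\maketitle

\section{Introduction}

An elastic body immersed in a viscous fluid obeys a hyperbolic equation, the fluid obeys a parabolic one, and the two exchange velocity and traction across an unknown interface. Our purpose is to give a short proof of the local existence theorem of Coutand and Shkoller \cite[Theorem 5.1]{CS1} for this system.

The proof in \cite{CS1} applies the Tychonoff theorem to a linear evolution problem with rough coefficients. That problem is solved through three nested approximations: mollified coefficients, a penalized divergence, and a Galerkin scheme. Its regularity comes from tangential difference quotients. In \cite{CS2} the same authors treated quasilinear solids by adding an artificial viscosity, and solved the viscous problem by the method of \cite{CS1}.

Kukavica and Tuffaha \cite{KT}, and Ignatova, Kukavica, Lasiecka and Tuffaha \cite{IKLT}, later obtained a priori estimates for less regular data, with a wave equation in the solid. Solutions in classes of lower regularity were constructed by Raymond and Vanninathan \cite{RV} for a flat interface, and by Boulakia, Guerrero and Takahashi \cite{BGT} for smooth geometries; see also \cite{KLT}. These constructions combine the theory of the time-dependent Stokes system in fractional spaces, hidden boundary regularity for the solid, and a fixed-point argument. The proof below uses no existence theory for an evolutionary partial differential equation.

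The setting is as follows. A container $\Omega\subset\R^3$ holds a solid, which initially occupies an open set $\Omega^s$ with $\overline{\Omega^s}\subset\Omega$. The fluid fills $\Omega^f=\Omega\setminus\overline{\Omega^s}$, and $\Gamma=\partial\Omega^s$ is the interface. The particle starting at $x$ is at $\eta(t,x)=x+\xi(t,x)$ at time $t$. In $\eta(t,\Omega^f)$ the velocity $u$ and pressure $p$ satisfy
\[
u_t+(u\cdot\nabla)u-\nu\Delta u+\nabla p=f,\qquad \Div u=0,
\]
with $u=0$ on $\partial\Omega$. In $\Omega^s$,
\[
\xi_{tt}-\Div\sigma(\xi)=f,\qquad
\sigma(\xi)=\lambda(\Div\xi)I+\mu(\nabla\xi+\nabla\xi^T).
\]
Here $\nu,\lambda,\mu>0$. Velocity and traction are continuous across the interface. As in \cite{CS1}, the fluid stress is $\nu\nabla u-pI$.

The proof rests on two observations. First, if the acceleration is regarded as known, only stationary problems remain: a Dirichlet problem for the solid, followed by a traction problem for the fluid. Their composition maps the fluid displacement in $H^3$ to the fluid velocity in $H^3$, with no loss of derivatives (Section \ref{prelim}). Second, with $v=\eta_t$, we may replace the acceleration $v_t$ by $(1+\eps\partial_t)^{-1}v_t$ and the elastic displacement $\xi$ by $\xi+\eps(v-v(0))$. Both changes are dissipative, and together they turn the system into an ordinary differential equation (Section \ref{regular}). Its solutions, pressure included, are $C^\infty$ in time. The twice-differentiated energy identity, whose justification takes much of the work in \cite{CS1}, is then a direct computation (Section \ref{estimates}). Section \ref{proof} passes to the limit.

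Several ingredients are borrowed. The choice of norms and the integration by parts in time of the pressure term come from \cite{CS1}, and the artificial viscosity from \cite{CS2}. Time-differentiated energies are combined with stationary estimates in \cite{CS1,KT,IKLT}. The relaxed acceleration is the Yosida approximation of $\partial_t$. It is a relative of the time-delayed acceleration that Bene\v sov\'a, Kampschulte and Schwarzacher \cite{BKS} use to construct weak solutions. Lemma \ref{wave} is the multiplier estimate of Lasiecka, Lions and Triggiani \cite{LLT}, written for the Lam\'e system. What we believe to be new is the reduction to an ordinary differential equation, and the resulting proof.

One compatibility condition is misprinted in the arXiv version of \cite{CS1}. We use the corrected condition and show that it is necessary; see Remark \ref{misprint}.

\section{Lagrangian formulation of the problem}

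We write $(\nabla v)_{ij}=\partial_jv^i$ and $G:H=G_{ij}H_{ij}$, and take the divergence of a matrix row by row. In $\Omega^f$, let $q=p\circ\eta$ and
\[
A=\operatorname{cof}\nabla\eta,\qquad S_A(v,q)=\nu\nabla v\,A^TA-qA .
\]
The entries of $A$ are quadratic polynomials in $\nabla\xi$. With $N$ the unit normal to $\Gamma$ pointing into the solid, the problem is
\begin{subequations}\label{nsl}
\begin{alignat}{2}
\xi_t&=v,\quad v(t)\in H^1_0(\Omega),\\
v_t-\Div S_A(v,q)&=f\circ\eta,\quad A:\nabla v=0&\quad&\text{in }\Omega^f,\\
v_t-\Div\sigma(\xi)&=f&&\text{in }\Omega^s,\\
S_A(v,q)N&=\sigma(\xi)N&&\text{on }\Gamma,\\
(\xi,v)&=(0,u_0)&&\text{at }t=0.
\end{alignat}
\end{subequations}
Since $\partial_t\det\nabla\eta=A:\nabla v=0$, we have $\det\nabla\eta=1$ and $A^T=(\nabla\eta)^{-1}$ in $\Omega^f$. Thus \eqref{nsl} is exactly the Lagrangian system of \cite{CS1}.

\section{Notation and conventions}

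We set $H^k_f=H^k(\Omega^f)$ and $H^k_s=H^k(\Omega^s)$, with norms $\|\cdot\|_{k,f}$ and $\|\cdot\|_{k,s}$. The norm of $H^k(\Omega)$ is $\|\cdot\|_k$. The $L^2$ products on $\Omega^f$, $\Omega^s$, $\Omega$ are $(\cdot,\cdot)_f$, $(\cdot,\cdot)_s$, $(\cdot,\cdot)$, and
\[
[w]^2=(\sigma(w),\nabla w)_s .
\]
We abbreviate $L^p(0,T;X)$ to $L^pX$. Superscripts $f$ and $s$ show from which side a trace is taken. An open set is of class $H^k$ if its boundary is locally flattened by $H^k$ diffeomorphisms of a ball.

We often use that $H^3_f\subset C^1(\overline{\Omega^f})$, and that multiplication by an element of $H^2_f$ is bounded on $H^j_f$ for $j=0,1,2$. Korn's inequalities give
\begin{equation}\label{korn}
\|w\|_1\le C([w]+\|w\|_{1,f})\ \text{ for }w\in H^1_0(\Omega),\qquad
\|w\|_{1,s}\le C([w]+\|w\|_{0,s}).
\end{equation}
The letter $C$ denotes constants that depend only on the data.

The solution class $Z_T$ of \cite{CS1} consists of the pairs $(v,q)$ with $v\in L^2H^1_0(\Omega)$ and
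\begin{gather}
v\in L^2H^3_f,\quad v_t\in L^2H^2_f,\quad q\in L^2H^2_f,\quad q_t\in L^2H^1_f,\label{Z1}\\
v_{tt}\in L^2H^1_f\cap L^\infty L^2(\Omega),\quad
\xi\in L^\infty H^3_s,\quad v\in L^\infty H^2_s,\quad v_t\in L^\infty H^1_s.\label{Z2}
\end{gather}

\section{The main theorem}

For $u_0$ divergence-free in $\Omega^f$, the initial value of $A_t$ is $A_1=-\nabla u_0^T$. Given an initial pressure $q_0$, put $R_0=\nu\nabla u_0(A_1+A_1^T)-q_0A_1$ in $\Omega^f$.

\begin{theorem}\label{main}
Let $\Omega$ be a bounded domain of class $H^3$. Let $\Omega^s$ be a nonempty open set of class $H^4$, with finitely many components and $\overline{\Omega^s}\subset\Omega$. Let
\begin{gather*}
f\in H^2((0,\bar T)\times\Omega),\qquad u_0\in H^1_0(\Omega)\cap H^3_f\cap H^2_s,\\
q_0\in H^2_f,\qquad w_1\in H^1_0(\Omega)\cap H^2_f
\end{gather*}
satisfy the compatibility conditions
\begin{subequations}\label{comp}
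\begin{gather}
\Div u_0=0,\qquad \Div w_1+A_1:\nabla u_0=0\quad\text{in }\Omega^f,\label{ca}\\
w_1=\nu\Delta u_0-\nabla q_0+f(0)\ \text{ in }\Omega^f,\qquad w_1=f(0)\ \text{ in }\Omega^s,\label{cb}\\
S_I(u_0^f,q_0)N=0\quad\text{on }\Gamma,\label{cc}\\
\bigl[(\nu\nabla w_1^f+R_0-\sigma(u_0^s))N\bigr]_{\rm tan}=0\quad\text{on }\Gamma.\label{cd}
\end{gather}
\end{subequations}
Then, for some $T\in(0,\bar T)$ depending on the data, \eqref{nsl} has a solution $(v,q)\in Z_T$, and
\[
\eta\in C^0([0,T];H^3_f\cap H^3_s\cap H^1(\Omega)).
\]
Moreover, \eqref{Z1} holds with $L^\infty$ in place of $L^2$. Each $\eta(t)$ is a homeomorphism of $\overline\Omega$, so no collision occurs.
\end{theorem}

\begin{remark}
The conditions $f\in L^2H^2$, $f_t\in L^2H^1$, $f_{tt}\in L^2L^2$ of \cite{CS1} say that $f\in H^2((0,\bar T)\times\Omega)$. The definitions of $q_0$ and $w_1$ there, with the first line of compatibility conditions, give \eqref{ca}--\eqref{cc}. We do not need the further assumptions $u_0\in H^5_f$, $q_0\in H^4_f$, $w_1\in H^3_f\cap H^3_s$ and $f(0)\in H^3(\Omega)$.
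\end{remark}

\begin{remark}\label{misprint}
Condition \eqref{cd} is the tangential part of the time derivative of the traction condition at $t=0$. In (5.2b) of the arXiv version of \cite{CS1}, the term $-q_0A_1N$ is missing and $u_0^f$ stands in place of $u_0^s$. The corresponding condition in \cite{CS2} has the correct form. Appendix \ref{necessary} shows that \eqref{cd} is necessary for a solution in $Z_T$ to exist. Hence Theorem \ref{main} covers all data of \cite{CS1} for which the conclusion stated there is true.
\end{remark}

\section{Preliminary results}\label{prelim}

\subsection{The stationary problem}
We take the following classical fact as known; see \cite{ADN}, \cite[Chapter IV]{BF} and \cite[Section 6.3]{Ci}. On a bounded $C^\infty$ domain, consider
\begin{itemize}
\item the system $-\Div\sigma(z)=G$ with Dirichlet data;
\item the system $v-\Div S_I(v,q)=G$, $\Div v=d$, with either prescribed traction or $v=0$ on the boundary. In the latter case $d$ has mean zero and $q$ is taken modulo constants.
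\end{itemize}
Each has a unique weak solution, with $z,v\in H^1$ and $q\in L^2$. For $k=2,3$, the solution map is bounded from $G\in H^{k-2}$, $d\in H^{k-1}$, Dirichlet data in $H^{k-1/2}$ and traction in $H^{k-3/2}$ to $z,v\in H^k$, $q\in H^{k-1}$.

We also use a right inverse of the divergence. Extend a function $d$ on $\Omega^f$ by a constant on $\Omega^s$ so that its mean vanishes, and apply Bogovskii's operator on $\Omega$ \cite[Section III.3]{Ga}. This gives a bounded linear map
\[
\mathcal B:L^p(\Omega^f)\to W^{1,p}_0(\Omega)\quad(1<p<\infty),\qquad \Div\mathcal Bd=d\ \text{ in }\Omega^f.
\]

For $k=2,3$, define
\begin{align*}
\cX_k&=\{(v,q,z)\in H^k_f\times H^{k-1}_f\times H^k_s:\ v=0\text{ on }\partial\Omega\},\\
\cY_k&=H^{k-2}_f\times H^{k-1}_f\times H^{k-3/2}(\Gamma)\times H^{k-2}_s\times H^{k-1/2}(\Gamma),
\end{align*}
and, for a matrix field $A\in H^2_f$ and $\eps\ge0$,
\begin{multline*}
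\cL_{A,\eps}(v,q,z)=\bigl(v-\Div S_A(v,q),\ A:\nabla v,\ (S_A(v,q)-\sigma(z))N,\\
-\Div\sigma(z),\ (z-\eps v)|_\Gamma\bigr).
\end{multline*}

\begin{lemma}\label{elliptic}
There is $\delta\in(0,1)$ such that, if $\|A-I\|_{2,f}+\eps\le\delta$ and $k\in\{2,3\}$, then $\cL_{A,\eps}:\cX_k\to\cY_k$ is an isomorphism and $\|\cL_{A,\eps}^{-1}\|\le C$.
\end{lemma}

\begin{proof}
As $(A,\eps)\to(I,0)$ in $H^2_f\times\R$, we have $\cL_{A,\eps}\to\cL_{I,0}$ in operator norm. It therefore suffices to show that $\cL_{I,0}$ is bijective. This operator is triangular. Its last two components form a Dirichlet problem for $z$. Once $z$ is known, the first three form a Stokes problem for $(v,q)$, with traction given on $\Gamma$ and $v=0$ on $\partial\Omega$. Both problems have unique weak solutions, by the Lax-Milgram lemma and the existence of $\mathcal B$.

The regularity of these solutions is a local matter, and the rough boundary is reduced to a smooth one by scaling. Place a boundary point at $0$, and choose coordinates and an $H^3$ chart $\Psi$ with $\Psi(0)=0$ and $\nabla\Psi(0)=I$. Fix a smooth bounded domain $D$ in the model half-space that coincides with it near $0$. Then $\Psi(\tau\,\cdot)/\tau\to\mathrm{Id}$ in $H^3(D)$ as $\tau\to0$, because the second and third derivatives are $O(\tau^{1/2})$ in $L^2(D)$.

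Pull the system back by $\Psi(\tau\,\cdot)$, and multiply the pressure by $\tau$. Up to zeroth-order terms, which we move to the right side, we obtain a divergence-form system on $D$ whose coefficients tend in $H^2(D)$ to the original constant ones. By the Piola identity, the mean-zero condition and the constant pressures of the Dirichlet case are unchanged. For small $\tau$, a Neumann series shows that this system is uniquely solvable both in $H^1\times L^2$ and in $H^k\times H^{k-1}$.

If our solution lies in $H^{k-1}\times H^{k-2}$, its product with a cutoff supported near $0$ solves this system with data of the regularity required for $H^k\times H^{k-1}$. The product therefore lies in that space. Interior points are treated in the same way without a chart. Apply this with $k=2$ and then with $k=3$, omitting the pressure for the Lam\'e system.
\end{proof}

Fix $\rho>0$ so small that $\|\xi\|_{3,f}<\rho$ implies the following: $\|A-I\|_{2,f}\le\delta/2$; $|A-I|\le1/2$ pointwise; and $\xi|_{\Omega^f}$ extends to $\R^3$ with Lipschitz constant at most $1/2$. For such $\xi$,
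\begin{equation}\label{rho}
|\nabla w\,A^T|\ge\tfrac12|\nabla w|,\qquad
\|G\circ\eta\|_{L^p(\Omega^f)}\le C\|G\|_{L^p(\R^3)} .
\end{equation}

\subsection{An estimate for the solid}
The next lemma is needed only for the continuity in time of $\eta$ in $H^3_s$.

\begin{lemma}\label{wave}
Let $J$ be a bounded interval and $U\in C^2(\bar J;H^2_s)$. Set $G=U_{tt}-\Div\sigma(U)$ and
\[
E=\|U_t\|_{0,s}^2+[U]^2+\|U\|_{0,s}^2,\qquad
b=\int_J\bigl(E+\|G\|_{0,s}^2\bigr)+\|U\|^2_{H^1(J\times\Gamma)} .
\]
Then $\sup_JE\le C_J\,b$.
\end{lemma}

\begin{proof}
Extend $n=-N$ to a $C^1$ field on $\overline{\Omega^s}$, and write $\sigma=\sigma(U)$. Multiplying the equation by $\partial_nU=(n\cdot\nabla)U$ and using \eqref{korn} gives
\[
\frac d{dt}(U_t,\partial_nU)_s=\int_\Gamma\Bigl(\tfrac12|U_t|^2+\sigma n\cdot\partial_nU-\tfrac12\sigma:\nabla U\Bigr)+O(E+\|G\|_{0,s}^2).
\]
On $\Gamma$ we have $\sigma n\cdot\partial_nU=\sigma:\nabla U-\sigma:\nabla_\Gamma U$, where $\nabla_\Gamma$ is the tangential gradient. Also $\sigma:\nabla U\ge c|\sigma|^2$ with $c>0$. The integrand is thus at least $\frac c4|\sigma|^2-C|\nabla_\Gamma U|^2$, whence
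\[
\|\sigma\|^2_{L^2(J\times\Gamma)}\le C(\sup E+b).
\]
Multiplying the equation by $U_t$ gives $|E'|\le2\int_\Gamma|\sigma||U_t|+C(E+\|G\|_{0,s}^2)$. Hence $\sup E\le C_Jb+C(\sup E+b)^{1/2}b^{1/2}$, and the lemma follows.
\end{proof}

\section{The regularized problem}\label{regular}

Let $0<\eps\le\delta/2$. Extend $f$ to $H^2(\R^4)$, and choose $f_\eps\in C_c^\infty(\R^4)$, bounded in $H^2(\R^4)$ and converging there to $f$. Put
\[
F(t,x)=f(0,x)-f_\eps(0,x)+
\begin{cases}f_\eps(t,\eta(t,x)),&x\in\Omega^f,\\ f_\eps(t,x),&x\in\Omega^s,\end{cases}
\]
so that $F(0)=f(0)$. We look for $\xi,v,\alpha$ with values in $H^1_0(\Omega)$, and a pressure $q$, such that
\begin{subequations}\label{reg}
\begin{alignat}{2}
\xi_t=v,\qquad \alpha+\eps\alpha_t&=v_t&\quad&\text{in }\Omega,\label{ra}\\
\alpha-\Div S_A(v,q)&=F,\quad A:\nabla v=0&&\text{in }\Omega^f,\label{rb}\\
\alpha-\Div\sigma(z)&=F,\quad z=\xi+\eps(v-u_0)&&\text{in }\Omega^s,\label{rc}\\
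S_A(v,q)N&=\sigma(z)N&&\text{on }\Gamma,\label{rd}\\
(\xi,v,\alpha,q)&=(0,u_0,w_1,q_0)&&\text{at }t=0.\label{re}
\end{alignat}
\end{subequations}
The momentum equations and \eqref{rd} together say that
\begin{equation}\label{weak}
(\alpha,\phi)+(S_A(v,q),\nabla\phi)_f+(\sigma(z),\nabla\phi)_s=(F,\phi)\qquad\forall\phi\in H^1_0(\Omega).
\end{equation}

\begin{lemma}\label{ode}
Problem \eqref{reg} has a solution on an interval $[0,T_\eps)$, with $\|\xi\|_{3,f}<\rho$ and
\[
\xi,v,\alpha\in C^\infty([0,T_\eps);H^1_0(\Omega)),\qquad (v,q,z)\in C^\infty([0,T_\eps);\cX_3).
\]
If $\|\xi\|_{3,f}\le\rho/2$ and $\|v\|_{3,f}+\|v\|_1+\|\alpha\|_1$ is bounded on $[0,T_\eps)$, then $T_\eps=\infty$.
\end{lemma}

\begin{proof}
With $y=v-\eps\alpha$, equation \eqref{ra} becomes
\begin{equation}\label{ODE}
\xi_t=v,\qquad y_t=\alpha .
\end{equation}
We claim that \eqref{rb}--\eqref{rd} determine $(v,\alpha)$ as a smooth function of $(t,\xi,y)$, for $(\xi,y)$ in the open subset $\{\|\xi\|_{3,f}<\rho\}$ of
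\[
\mathcal H=(H^1_0(\Omega)\cap H^3_f)\times H^1_0(\Omega),
\]
and that this function takes values in $\mathcal H$.

Substitute $\alpha=(v-y)/\eps$ and, in the solid, $v=u_0+(z-\xi)/\eps$. Then \eqref{rb}--\eqref{rd} and the continuity of $v$ across $\Gamma$ are equivalent to
\begin{equation}\label{static}
(\cL_{A,\eps}+\mathcal K)(v,q,z)=\Bigl(F+\frac y\eps,\ 0,\ 0,\ F+\frac{y-u_0}\eps+\frac\xi{\eps^2},\ (\xi-\eps u_0)^f\Bigr),
\end{equation}
where $\mathcal K(v,q,z)=((\eps^{-1}-1)v,0,0,\eps^{-2}z,0)$ is compact from $\cX_3$ to $\cY_3$.

Let $(v,q,z)$ lie in the kernel of $\cL_{A,\eps}+\mathcal K$. Multiply the fluid equation by $v$ and the solid equation by $z/\eps$. These multipliers agree on $\Gamma$, so
\[
\eps^{-1}\|v\|_{0,f}^2+\nu\|\nabla v\,A^T\|_{0,f}^2+\eps^{-3}\|z\|_{0,s}^2+\eps^{-1}[z]^2=0 .
\]
Thus $v=0$ and $z=0$, and then $q=0$ by Lemma \ref{elliptic}. By the Fredholm alternative, $\cL_{A,\eps}+\mathcal K:\cX_3\to\cY_3$ is invertible. It is a polynomial in $\xi$, so its inverse is smooth in $\xi$. The right side of \eqref{static} is a smooth $\cY_3$-valued function of $(t,\xi,y)$, since $f_\eps\in C^\infty_c$ and $H^3_f$ is a Banach algebra. This proves the claim.

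Picard's theorem now gives a maximal $C^\infty$ solution of \eqref{ODE} starting at $(0,u_0-\eps w_1)$. At $t=0$, the triple $(u_0,q_0,0)$ solves \eqref{static} by \eqref{ca}--\eqref{cc}, which gives \eqref{re}. Finally, suppose that the stated bounds hold and $T_\eps<\infty$. Then $(\xi,y)$ is Lipschitz in time and has a limit in the open set at $T_\eps$. The solution can be continued, contradicting maximality.
\end{proof}

\section{Estimates independent of the regularization}\label{estimates}

For $0\le T<\min(T_\eps,1)$, let
\begin{multline*}
M(T)=\sup_{[0,T]}\Bigl(\|(v,q,z)\|_{\cX_3}+\|(v_t,q_t,z_t)\|_{\cX_2}+\|v_t\|_1+\|\alpha\|_1+\|\alpha_t\|_0\Bigr)\\
+\|v_{tt}\|_{L^2H^1_f}.
\end{multline*}

\begin{lemma}\label{apriori}
There are a constant $C_0>0$ and a polynomial $P_0$ with nonnegative coefficients, both independent of $\eps$ and $T$, such that
\[
M(T)\le C_0+\sqrt T\,P_0(M(T)).
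\]
\end{lemma}

\begin{proof}
Write $M=M(T)$. Let $P$ denote any such polynomial, and let $\Lambda$ denote any quantity of the form $C+\sqrt TP(M)$. Since $T\le1$, sums and products of these quantities have the same form.

Differentiating in time, we have
\begin{equation}\label{diff}
\begin{aligned}
\partial_t\bigl(S_A(v,q)\bigr)&=S_A(v_t,q_t)+R,& A:\nabla v_t&=-r,\\
\partial_t^2\bigl(S_A(v,q)\bigr)&=S_A(v_{tt},q_{tt})+Q,& A:\nabla v_{tt}&=-g,
\end{aligned}
\end{equation}
where
\begin{gather*}
R=\nu\nabla v(A^TA)_t-qA_t,\qquad Q=R_t+\nu\nabla v_t(A^TA)_t-q_tA_t,\\
r=A_t:\nabla v,\qquad g=2A_t:\nabla v_t+A_{tt}:\nabla v .
\end{gather*}

\medskip
\noindent{\bf Step 1. The initial time.}
Choose $q_1\in H^1_f$ with trace $N\cdot(\nu\nabla w_1^f+R_0-\sigma(u_0^s))N$ on $\Gamma$. By \eqref{cd}, $(S_I(w_1,q_1)+R_0)N=\sigma(u_0^s)N$. Integration by parts then gives $h\in L^2(\Omega)$, independent of $\eps$, such that
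\begin{equation}\label{h}
(S_I(w_1,q_1)+R_0,\nabla\phi)_f+(\sigma(u_0),\nabla\phi)_s=(h,\phi)\qquad\forall\phi\in H^1_0(\Omega).
\end{equation}
Let $\beta=\alpha_t(0)$, so that $v_t(0)=w_1+\eps\beta$ and $z_t(0)=u_0+\eps v_t(0)$. By \eqref{ca} and \eqref{diff}, $\Div\beta=0$ in $\Omega^f$. Differentiate \eqref{weak} at $t=0$, subtract \eqref{h}, and take $\phi=\beta$:
\[
\|\beta\|_0^2+\nu\eps\|\nabla\beta\|_{0,f}^2+\bigl(\sigma(v_t(0)),\nabla(v_t(0)-w_1)\bigr)_s=(F_t(0)-h,\beta).
\]
The third term is at least $\frac12[v_t(0)]^2-\frac12[w_1]^2$. The trace theorem in $H^2(\R^4)$ gives $\|F_t(0)\|_0\le C$. Therefore
\begin{equation}\label{init}
\|\alpha_t(0)\|_0+[v_t(0)]+\|v_t(0)\|_{1,f}\le C .
\end{equation}

\medskip
\noindent{\bf Step 2. Lower-order terms.}
If a function is bounded by $C$ in some norm at $t=0$, and its derivative is bounded by $P(M)$ in $L^2(0,T)$ with values in that norm, then the function is bounded by $\Lambda$ on $[0,T]$. We apply this repeatedly.

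Since $A$ is quadratic in $\nabla\xi$,
\[
\|A_t\|_{2,f}+\|A_{tt}\|_{1,f}+\|A_{ttt}\|_{L^2L^2(\Omega^f)}\le P(M).
\]
Each term of $R_t$, $r_t$ and $Q$ is a product of factors bounded in $H^2_f$ and one factor bounded in $H^1_f$. Also $g_t=2A_t:\nabla v_{tt}+3A_{tt}:\nabla v_t+A_{ttt}:\nabla v$. Hence
\begin{equation}\label{PM}
\|R_t\|_{1,f}+\|r_t\|_{1,f}+\|Q\|_{0,f}+\|g_t\|_{L^2L^2(\Omega^f)}\le P(M).
\end{equation}
By \eqref{init} and $\nabla u_0\in L^\infty(\Omega^f)$, we have $\|g(0)\|_{0,f}\le C$. The values $R(0)=R_0$ and $r(0)$ are fixed by the data. So, on $[0,T]$,
\begin{equation}\label{low}
\|\xi\|_{3,f}+\|v\|_{2,f}+\|v_t\|_{1,f}+\|R\|_{1,f}+\|r\|_{1,f}+\|g\|_{0,f}\le\Lambda .
\end{equation}
In the fluid, with the derivatives of $f_\eps$ evaluated at $(t,\eta)$,
\begin{gather*}
F_t=\partial_tf_\eps+\nabla f_\eps\,v,\\
F_{tt}=\partial_t^2f_\eps+2\nabla\partial_tf_\eps\,v+\nabla^2f_\eps(v,v)+\nabla f_\eps\,v_t .
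\end{gather*}
By \eqref{low}, $v$ is bounded by $\Lambda$ in $L^\infty(\Omega^f)$ and $v_t$ in $L^4(\Omega^f)$. With \eqref{rho}, this gives $\|F_{tt}\|_{L^2L^2(\Omega^f)}\le\Lambda$ and $\|F_t\|_{L^2H^1_f}\le P(M)$. In the solid, the corresponding norms are at most $C$. Therefore
\begin{equation}\label{force}
\|F\|_{1,f}+\|F\|_{1,s}+\|F_t\|_0+\|F_{tt}\|_{L^2L^2(\Omega)}\le\Lambda .
\end{equation}

\medskip
\noindent{\bf Step 3. The energy identity.}
Differentiate \eqref{weak} twice and take $\phi=v_{tt}$. We have $v_{tt}=\alpha_t+\eps\alpha_{tt}$ and $z_{tt}=v_t+\eps v_{tt}$. By \eqref{diff}, the term containing $q_{tt}$ is $(q_{tt},g)_f=\frac d{dt}(q_t,g)_f-(q_t,g_t)_f$. Thus
\begin{multline*}
\frac d{dt}\Bigl(\tfrac12\|\alpha_t\|_0^2+\tfrac12[v_t]^2+(q_t,g)_f\Bigr)
+\nu\|\nabla v_{tt}A^T\|_{0,f}^2+\eps\|\alpha_{tt}\|_0^2+\eps[v_{tt}]^2\\
=(F_{tt},\alpha_t)+\eps(F_{tt},\alpha_{tt})-(Q,\nabla v_{tt})_f+(q_t,g_t)_f .
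\end{multline*}
Integrate in time. The second term on the right is at most $\frac\eps2\|\alpha_{tt}\|_0^2+\frac12\|F_{tt}\|_0^2$. By \eqref{PM} and \eqref{force}, each of the other three is a product of a factor bounded by $P(M)$ in $L^\infty L^2$ and one bounded by $P(M)$ in $L^2L^2$. Their integrals are thus at most $\sqrt TP(M)$. By \eqref{low}, $|(q_t,g)_f|\le\Lambda M$ at both endpoints. With \eqref{init} and \eqref{rho}, we obtain
\[
\sup_{[0,T]}\bigl(\|\alpha_t\|_0^2+[v_t]^2\bigr)+\int_0^T\bigl(\|\nabla v_{tt}\|_{0,f}^2+\eps\|\alpha_{tt}\|_0^2\bigr)\le\Lambda(1+M).
\]
This also bounds $v_{tt}=\alpha_t+\eps\alpha_{tt}$ in $L^2L^2(\Omega)$. By \eqref{korn} and \eqref{low}, it bounds $\|v_t\|_1$. Finally,
\[
\alpha(t)=e^{-t/\eps}w_1+\frac1\eps\int_0^te^{-(t-t')/\eps}v_t(t')\,dt'
\]
is an average of $w_1$ and of values of $v_t$. Altogether,
\begin{equation}\label{energy}
\sup_{[0,T]}\bigl(\|\alpha_t\|_0^2+\|v_t\|_1^2+\|\alpha\|_1^2\bigr)+\|v_{tt}\|^2_{L^2H^1_f}\le\Lambda(1+M).
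\end{equation}

\medskip
\noindent{\bf Step 4. Spatial regularity.}
By \eqref{reg} and \eqref{diff},
\begin{align*}
\cL_{A,\eps}(v,q,z)&=\bigl(v+F-\alpha,\ 0,\ 0,\ F-\alpha,\ (\xi-\eps u_0)^f\bigr),\\
\cL_{A,\eps}(v_t,q_t,z_t)&=\bigl(v_t+F_t-\alpha_t+\Div R,\ -r,\ -RN,\ F_t-\alpha_t,\ v^f\bigr).
\end{align*}
Apply Lemma \ref{elliptic} with $k=3$ to the first line and with $k=2$ to the second. By \eqref{low} and \eqref{force},
\[
\|(v,q,z)\|_{\cX_3}+\|(v_t,q_t,z_t)\|_{\cX_2}\le C(\|\alpha\|_1+\|\alpha_t\|_0)+\Lambda .
\]
Together with \eqref{energy}, this gives $M^2\le\Lambda(1+M)$, and hence $M\le1+\Lambda$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\noindent{\bf Step 1. A common time of existence.}
Choose $0<T<\min(1,\bar T)$ with $\sqrt TP_0(2C_0)<C_0$ and $2C_0T\le\rho/2$. The function $M$ is continuous, and Lemma \ref{apriori} gives $M(0)\le C_0$. By the same lemma, $M$ cannot take the value $2C_0$ on $[0,T]\cap[0,T_\eps)$. On this set we therefore have $M<2C_0$, $\|\xi\|_{3,f}\le\rho/2$ and $\|v\|_1\le C$. Lemma \ref{ode} now shows that $T_\eps>T$ for every $\eps$.

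\medskip
\noindent{\bf Step 2. The limit $\eps\to0$.}
We restore the index $\eps$ and pass to a sequence along which every quantity in $M(T)$ converges weakly-$*$. Let $v$, $q$, $\xi=\int_0^tv$ be the limits of $v_\eps$, $q_\eps$, $\xi_\eps$. We have
\begin{gather*}
\alpha_\eps-\partial_tv_\eps=-\eps\partial_t\alpha_\eps\to0\quad\text{in }L^\infty L^2(\Omega),\\
z_\eps-\xi_\eps=\eps(v_\eps-u_0)\to0\quad\text{in }L^\infty H^1_s .
\end{gather*}
So the limits of $\alpha_\eps$ and $z_\eps$ are $v_t$ and $\xi$. The bound on $M(T)$ then gives \eqref{Z2}, and \eqref{Z1} with $L^\infty$ in time. Also $v(0)=u_0$.

Since $\xi_\eps$ is bounded in $W^{1,\infty}(0,T;H^3_f)$, the Arzel\`a-Ascoli theorem gives $\eta_\eps\to\eta$ and $A_\eps\to A$ uniformly on $[0,T]\times\Omega^f$. By \eqref{rho} and the density of $C_c^\infty$, $F_\eps$ converges in $L^2L^2$ to $f\circ\eta$ in the fluid and to $f$ in the solid. We may thus pass to the limit in \eqref{weak} and in $A_\eps:\nabla v_\eps=0$. Hence $(v,q)\in Z_T$ solves \eqref{nsl}.

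\medskip
\noindent{\bf Step 3. Continuity in time.}
Clearly $\eta$ is continuous with values in $H^3_f\cap H^1(\Omega)$. In the solid, $w=v_t$ lies in $L^2H^1_s\cap H^1(0,T;L^2(\Omega^s))$ and solves $w_{tt}-\Div\sigma(w)=f_{tt}\in L^2L^2$. Its trace agrees with that of $v_t^f$, so it lies in $H^1((0,T)\times\Gamma)$.

Let $w^\theta$ be the mollification of $w$ in time, with kernel sampling $(t,t+\theta)$, and let $J=(0,T/2)$. Since $v\in L^\infty H^2_s$, we have $w^\theta\in C^\infty(\bar J;H^2_s)$. Apply Lemma \ref{wave} to $U=w^\theta-w^{\theta'}$. Every term of $b$ tends to zero as $\theta,\theta'\to0$, so $v_t\in C^0(\bar J;H^1_s)$.

Consequently $-\Div\sigma(\xi)=f-v_t\in C^0(\bar J;H^1_s)$, while $\xi|_\Gamma\in C^0(\bar J;H^{5/2}(\Gamma))$. The Dirichlet problem in Lemma \ref{elliptic} gives $\xi\in C^0(\bar J;H^3_s)$.

Finally, decrease $T$ so that $[0,T]\subset\bar J$ and $|\nabla\xi|\le1/2$ in $\Omega$. With $\xi$ extended by zero, $\eta(t)$ is a homeomorphism of $\R^3$ that fixes every point outside $\Omega$. It thus maps $\Omega$ onto itself. In particular, the extension of $f$ plays no role in \eqref{nsl}. \qed

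\section{Uniqueness}

Uniqueness is a separate theorem in \cite{CS1}, proved there for smoother data. It holds without further assumptions.

\begin{theorem}
The solution constructed above is the only solution of \eqref{nsl} in $Z_T$.
\end{theorem}

\begin{proof}
Denote it by $(\tilde v,\tilde q)$, and let $(v,q)\in Z_T$ be another solution. Constants may now depend on both. Since $\|\tilde\xi\|_{3,f}\le\rho/2$, it suffices by continuity to work on an interval $[0,T']$ where $\|\xi\|_{3,f}<\rho$. Put
\[
w=v-\tilde v,\qquad\zeta=\xi-\tilde\xi,\qquad d=A:\nabla w=(\tilde A-A):\nabla\tilde v .
\]
In the fluid, $\nabla\tilde v$ and $\tilde q$ are bounded, and $\nabla v,\nabla\tilde v_t\in L^\infty L^6$. Hence $\|d\|_{0,f}\le C\|\zeta\|_{1,f}$ and $\|d_t\|_{L^{3/2}}\le C(\|\nabla w\|_{0,f}+\|\zeta\|_{1,f})$.

Extend $\xi|_{\Omega^f}$ to $\bar\xi$ on $\Omega$ by a fixed Sobolev extension operator, and set $\psi=(I+\nabla\bar\xi)\mathcal Bd$. The Piola identity gives $A:\nabla\psi=\Div(A^T\psi)=d$ in $\Omega^f$. Moreover,
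\[
\|\psi\|_1\le C\|\zeta\|_{1,f},\qquad \|\psi_t\|_0\le C(\|\nabla w\|_{0,f}+\|\zeta\|_{1,f}).
\]
Testing the difference of the two systems with $\phi=w-\psi$ removes $q-\tilde q$:
\begin{multline*}
\frac12\frac d{dt}\bigl(\|\phi\|_0^2+[\zeta]^2\bigr)+\nu(\nabla w\,A^T,\nabla\phi\,A^T)_f
=(\sigma(\zeta),\nabla\psi)_s-(\psi_t,\phi)\\
-\bigl((S_A-S_{\tilde A})(\tilde v,\tilde q),\nabla\phi\bigr)_f+(f\circ\eta-f\circ\tilde\eta,\phi)_f .
\end{multline*}
We have $\|(S_A-S_{\tilde A})(\tilde v,\tilde q)\|_{0,f}\le C\|\zeta\|_{1,f}$. Applying \eqref{rho} along the segment from $\tilde\eta$ to $\eta$ gives $\|f\circ\eta-f\circ\tilde\eta\|_{0,f}\le C\|f(t)\|_{H^2(\R^3)}\|\zeta\|_{1,f}$.

Let $e=\|\phi\|_0^2+[\zeta]^2+\|\zeta\|_{1,f}^2$. Using $\zeta_t=w=\phi+\psi$ and absorbing $\|\nabla w\|_{0,f}^2$ into the viscous term, we find $e'\le C(1+\|f(t)\|_{H^2(\R^3)})e$. As $e(0)=0$, we get $e=0$, and so $w=0$. Then $(q-\tilde q,A:\nabla\phi)_f=0$ for all $\phi\in H^1_0(\Omega)$. The choice $\phi=(I+\nabla\bar\xi)\mathcal B(q-\tilde q)$ gives $q=\tilde q$.
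\end{proof}

\section{Concluding remarks}

The obstacle emphasized in \cite{CS1} is the lack of an estimate for $q_{tt}$. We do not estimate it either. For \eqref{reg} it exists automatically, which is all that the energy identity requires. Because the constraint $A:\nabla v=0$ holds exactly, $q_{tt}$ meets only the lower-order quantity $g$.

Prescribing the displacement for the solid and the traction for the fluid is what replaces the tangential estimates at the interface. The boundary data that the fluid passes to the solid, $\xi^f\in H^3_f$ and $v^f\in H^2_f$, are time integrals of controlled quantities, so they enter the estimates as lower-order terms.

\appendix
\section{Necessity of the last compatibility condition}\label{necessary}

Let the data satisfy the hypotheses of Theorem \ref{main}, except possibly \eqref{cd}, and let $(v,q)\in Z_T$ solve \eqref{nsl}. We show that \eqref{cd} holds.

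The functions $v$, $v_t$, $q$ are continuous in time with values in $H^2_f$, $H^1_f$, $H^1_f$ respectively, so the equations hold at $t=0$. Thus $\pi=q(0)-q_0$ vanishes on $\Gamma$, and $\nabla\pi=w_1-v_t(0)$ is divergence-free in $\Omega^f$ and vanishes on $\partial\Omega$. Integration by parts gives $\nabla\pi=0$. Hence $v_t(0)=w_1$ in $\Omega^f$, and $q(0)=q_0$ on $\Gamma$.

It follows that $v(t)-u_0-tw_1$ is $o(t^{3/2})$ in $H^1_f$ and $o(t^{1/2})$ in $H^2_f$. The inequality $\|\nabla w\|_{L^2(\Gamma)}^2\le C\|w\|_{1,f}\|w\|_{2,f}$ yields
\[
\nabla v^f=\nabla u_0^f+t\nabla w_1^f+o(t)\quad\text{in }L^2(\Gamma).
\]
In $L^4(\Gamma)$ we have $(A-I)/t\to A_1$, $(A^TA-I)/t\to A_1+A_1^T$, $\nabla v^f\to\nabla u_0^f$ and $q\to q_0$. By interpolation $v\in C^0([0,T];H^{7/4}_s)$, so $\sigma(\xi)/t\to\sigma(u_0^s)$ in $L^2(\Gamma)$. Take the tangential part of the traction condition, which removes $qN$ and, by \eqref{cc}, $\nu\nabla u_0^fN$. Dividing by $t$ and letting $t\to0$ gives \eqref{cd}.

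For example, let $f=0$ and $u_0=0$ in $\Omega^f$, and let $u_0^s$ vanish on $\Gamma$ with $[\nabla u_0^sN]_{\rm tan}\ne0$. These data satisfy the misprinted condition but not \eqref{cd}, so they admit no solution in $Z_T$.

\begin{thebibliography}{99}

\bibitem{ADN} S. Agmon, A. Douglis and L. Nirenberg, \emph{Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II}, Comm. Pure Appl. Math. 17 (1964), 35--92.

\bibitem{BKS} B. Bene\v sov\'a, M. Kampschulte and S. Schwarzacher, \emph{A variational approach to hyperbolic evolutions and fluid-structure interactions}, arXiv:2008.04796.

\bibitem{BGT} M. Boulakia, S. Guerrero and T. Takahashi, \emph{Well-posedness for the coupling between a viscous incompressible fluid and an elastic structure}, Nonlinearity 32 (2019), 3548--3592.

\bibitem{BF} F. Boyer and P. Fabrie, \emph{Mathematical Tools for the Study of the Incompressible Navier-Stokes Equations and Related Models}, Springer, 2013.

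\bibitem{Ci} P. G. Ciarlet, \emph{Mathematical Elasticity, Vol. I}, North-Holland, 1988.

\bibitem{CS1} D. Coutand and S. Shkoller, \emph{Motion of an elastic solid inside an incompressible viscous fluid}, Arch. Ration. Mech. Anal. 176 (2005), 25--102. Numbering refers to arXiv:math/0407365.

\bibitem{CS2} D. Coutand and S. Shkoller, \emph{The interaction between quasilinear elastodynamics and the Navier-Stokes equations}, Arch. Ration. Mech. Anal. 179 (2006), 303--352; arXiv:math/0503431.

\bibitem{Ga} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier-Stokes Equations}, 2nd ed., Springer, 2011.

\bibitem{IKLT} M. Ignatova, I. Kukavica, I. Lasiecka and A. Tuffaha, \emph{On well-posedness for a free boundary fluid-structure model}, J. Math. Phys. 53 (2012), 115624.

\bibitem{KLT} I. Kukavica, L. Li and A. Tuffaha, \emph{On the local existence of solutions to the Navier-Stokes-wave system with a free interface}, arXiv:2202.02707.

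\bibitem{KT} I. Kukavica and A. Tuffaha, \emph{Solutions to a fluid-structure interaction free boundary problem}, Discrete Contin. Dyn. Syst. 32 (2012), 1355--1389.

\bibitem{LLT} I. Lasiecka, J.-L. Lions and R. Triggiani, \emph{Nonhomogeneous boundary value problems for second order hyperbolic operators}, J. Math. Pures Appl. 65 (1986), 149--192.

\bibitem{RV} J.-P. Raymond and M. Vanninathan, \emph{A fluid-structure model coupling the Navier-Stokes equations and the Lam\'e system}, J. Math. Pures Appl. 102 (2014), 546--596.

\end{thebibliography}

\end{document}
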